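\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\n}{\natural}

\title[The derived Poisson bracket on Calabi-Yau algebras]
{A short construction of the derived Poisson bracket on graded Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

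\begin{abstract}
Let $A$ be an $N$-Koszul Calabi-Yau algebra. A theorem of Chen, A.~Eshmatov,
F.~Eshmatov and Yang provides a derived non-commutative Poisson structure on $A$,
whose Lie algebra $\HC_\bullet(A)$ acts on Hochschild homology and on the Connes
exact sequence. We give a short proof, which works for every connected graded
Calabi-Yau algebra and uses neither double brackets nor cyclic $A_\infty$ structures.
The top generator of the minimal resolution can be chosen so that its differential
is a symplectic tensor. The bracket is the commutator of derivations that kill this
tensor. It is compatible with the differential because the tensor is a boundary.
\end{abstract}

\subjclass[2020]{14A22; 16E40; 16S38}
\keywords{Calabi-Yau algebra, derived Poisson structure, cyclic homology}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sect_Intro}

Let $k$ be a field of characteristic zero. Following Ginzburg \cite{Gi2}, a
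$k$-algebra $A$ is \emph{$d$-Calabi-Yau} if it is a perfect module over
$A^e=A\otimes A^{\mathrm{op}}$ and $\mathrm{RHom}_{A^e}(A,A^e)\cong A[-d]$ in the
derived category of bimodules. Chen, A.~Eshmatov, F.~Eshmatov and Yang \cite{CEEY}
showed that the $N$-Koszul algebras of this kind carry a Poisson structure in a derived
sense. The aim of this paper is an elementary proof of their theorem. We first recall
the notions in its statement.

\subsection{Derived non-commutative Poisson structures}

For a DG algebra $(R,\partial)$ put $R_\n=R/[R,R]$. A \emph{DG Lie bracket of degree
$n$} on $R_\n$ is a bilinear operation of degree $n$ such that
$\{f,g\}=-(-1)^{(|f|+n)(|g|+n)}\{g,f\}$ and the operators $\rho_f=\{f,-\}$ satisfy
\begin{equation}\label{eq_module}
\rho_{\{f,g\}}=[\rho_f,\rho_g],\qquad \rho_{\partial f}=[\partial,\rho_f].
\end{equation}
A \emph{DG Lie module} is a complex with operators $\rho_f$ of degree $|f|+n$, linear
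in $f$, that satisfy \eqref{eq_module}. Let $\Der(R)_\n$ be the DG Lie algebra of
derivations of $R$ modulo those with image in $[R,R]$. It acts on $R_\n$. The next
definition extends one of Crawley-Boevey \cite{CB}.

\begin{definition}[Berest-Chen-Eshmatov-Ramadoss {\cite[\S3.1]{BCER}}]\label{Def_Poisson}
A \emph{non-commutative Poisson structure} of degree $n$ on $R$ is a DG Lie bracket of
degree $n$ on $R_\n$ whose adjoint action factors through a morphism of DG Lie
algebras $R_\n\to\Der(R)_\n$ of degree $n$. A \emph{derived} non-commutative Poisson
structure on an algebra $A$ is such a structure on a cofibrant resolution of $A$.
\end{definition}

\subsection{Graded Calabi-Yau algebras}

An algebra is \emph{connected graded} if $A=k\oplus A_1\oplus A_2\oplus\cdots$. We
call this grading the \emph{weight}. Every $N$-Koszul algebra in the sense of Berger
\cite{Berger} is connected graded, so the following theorem contains
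\cite[Theorem 1.1]{CEEY}.

\begin{theorem}\label{main1}
Let $A$ be a connected graded $d$-Calabi-Yau algebra.
\begin{enumerate}
\item $A$ has a derived non-commutative Poisson structure of degree $2-d$. It makes
$\HC_\bullet(A)$ a graded Lie algebra with a bracket of degree $2-d$.
\item $\HH_\bullet(A)$ is a Lie module of degree $2-d$ over $\HC_\bullet(A)$.
\end{enumerate}
\end{theorem}

In \S\ref{Subsect_compare} we check that in the $N$-Koszul case our operations are
those of \cite{CEEY}. The construction also applies to the enveloping algebras of
unimodular Lie algebras considered there. With little extra work we obtain
\cite[Theorem 1.2]{CEEY}:

\begin{theorem}\label{main2}
For $A$ as above, the maps in the Connes exact sequence
\[
\cdots\longrightarrow\HH_\bullet(A)\stackrel{I}\longrightarrow\HC_\bullet(A)
\stackrel{S}\longrightarrow\HC_{\bullet-2}(A)\stackrel{B}\longrightarrow
\HH_{\bullet-1}(A)\longrightarrow\cdots
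\]
commute, in the graded sense, with the action of $\HC_\bullet(A)$.
\end{theorem}

\subsection{Relations to earlier work}

The proof in \cite{CEEY} starts from the theorem that the Koszul dual of $A$ is a
cyclic $A_\infty$ algebra. On a cobar construction it takes the double Poisson bracket
\cite{VdB2} written down in \cite{BCER}, and checks it against all the $A_\infty$
operations. It then develops a theory of double Poisson bimodules, and finally
transports the result to $A$ by Koszul duality for Hochschild and cyclic homology.
The papers \cite{BRZ,RZ} build on this construction. For quadratic algebras, Chen and
Eshmatov \cite{CE} derive the double bracket from a bi-symplectic form, again starting
from the cyclic structure.

We need none of these steps. For a symplectic tensor $\mu$ in a free algebra $F$ we
study the single map
\[
\Der(F)\longrightarrow F,\qquad X\longmapsto X(\mu).
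\]
Its image is $[F,F]$. This lets us change the generators of the minimal resolution of
$A$ so that, once a variable $\tau$ is adjoined, the differential $D$ sends the top
generator $t$ to a symplectic tensor $\mu$. Its kernel is a Lie algebra, isomorphic to
the space of non-constant cyclic words. This gives the bracket. The kernel contains
$D$, since $D(\mu)=D^2(t)=0$, and this one equation replaces all the cyclicity
identities. The module structure is the Lie derivative of one-forms.

The ideas that we combine have known sources. The correspondence between cyclic words
and symplectic derivations is due to Kontsevich \cite{Ko}; see also \cite{Gi1,BL}. We
prove it by counting letters instead of using the Cartan calculus. Normalizing the
differential of a top generator by changes of variables goes back to Stasheff's work on
Poincar\'e duality spaces \cite{St1}. The closest argument to ours is that of Lazarev
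\cite{La}, based on \cite{HL}. He uses the variable $\tau$, the derivations killing
$\mu$ and the identity $D^2t=0$ in constructing a string bracket, but he obtains the
normal form from a cyclic $C_\infty$ model. For complete Calabi-Yau algebras with
$d\ge3$ the normal form is part of a theorem of Van den Bergh \cite[Theorem B]{VdB3},
so it was to be expected that Koszulity can be dropped. We do not use his theorem, but
we borrow his use of Goodwillie's theorem \cite[Theorem A]{VdB3}. Our contribution is
the short direct proof. It quotes only Propositions \ref{Prop_X} and \ref{Prop_min},
which are classical and involve no Calabi-Yau or Poisson hypothesis.

The paper is organized as follows. In \S\ref{Sect_Hom} we recall the complexes that
compute Hochschild and cyclic homology. In \S\ref{Sect_Der} we determine the image and
the kernel of the map above, and in \S\ref{Sect_CY} we normalize the resolution. The
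theorems are proved in \S\ref{Sect_Proof}, and \S\ref{Sect_Ex} works out an example.

\section{Hochschild and cyclic homologies}\label{Sect_Hom}

Differentials have degree $-1$. Commutators, derivations and tensor products of maps
obey the Koszul sign rule. For a free graded algebra $F=T(W)$, the \emph{length} of a
word is its number of letters, and $\n:F\to F_\n$ is the projection. Let
$\delta:F\to\Omega^1F$ be the universal derivation, of degree zero, and let
\[
\Omega^1_\n F=\Omega^1F/[F,\Omega^1F]=F\,\delta W\cong F\otimes W .
\]
A derivation $X$ acts on $F_\n$, and on $\Omega^1_\n F$ by the Lie derivative
\[
L_X(r\,\delta q)=X(r)\,\delta q+(-1)^{|X||r|}r\,\delta X(q).
\]
We have $[L_X,L_Y]=L_{[X,Y]}$ and $L_X\delta=\delta X$.

\subsection{Quasi-free resolutions}

By a \emph{resolution} of an augmented algebra $A$ we mean a quasi-isomorphism of
augmented DG algebras $R=(T(V),\partial)\to A$ with $V$ in degrees $\ge0$. Such an $R$
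is cofibrant. Let $M=R\oplus\Omega^1_\n R$ be the cone of the map
$b(r\,\delta q)=[r,q]$. Thus the second summand is raised by one in degree, and the
differential is
\begin{equation}\label{eq_cone}
(r,\xi)\longmapsto\bigl(\partial r+(-1)^{|\xi|}b\xi,\ L_\partial\xi\bigr).
\end{equation}
Recall that $\HC_\bullet(A)=\HC_\bullet(k)\oplus\rHC_\bullet(A)$, and put
$Z=\bigoplus_{j\ge1}\HC_{2j}(k)$.

\begin{proposition}[Feigin-Tsygan, Cuntz-Quillen, Goodwillie]\label{Prop_X}
\
\begin{enumerate}
\item $\HH_\bullet(A)\cong\Hm_\bullet(M)$ and
$\HC_0(k)\oplus\rHC_\bullet(A)\cong\Hm_\bullet(R_\n)$. Hence
$\HC_\bullet(A)=\Hm_\bullet(R_\n)\oplus Z$.
\item The map $I$ is induced by $(r,\xi)\mapsto\n r$. The map $B$ vanishes on $Z$, and
on $\Hm_\bullet(R_\n)$ it is induced by $\n r\mapsto(0,(-1)^{|r|}\delta r)$.
\item If $A$ is connected graded, then $S$ vanishes on $\rHC_\bullet(A)$.
\end{enumerate}
\end{proposition}

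\begin{proof}
For (1) and (2) see \cite{FT,CQ}, or the accounts in \cite[\S5]{BKR} and
\cite[\S7.2]{VdB3}. For (3) see \cite[Theorem 4.1.13]{Loday}.
\end{proof}

\begin{proposition}[Minimal resolutions]\label{Prop_min}
A connected graded algebra $A$ has a weight graded resolution $R=T(V)$ such that $V$
has positive weights and $\partial V$ consists of terms of length $\ge2$. Moreover:
\begin{enumerate}
\item $V_i\cong\Tor^A_{i+1}(k,k)$, and the quadratic part of $\partial$ is the
transpose of the Yoneda product on $\Ext_A^{>0}(k,k)$, up to signs that depend only on
degrees and up to the order of the factors.
\item The map $\HH_{i+1}(A)\to\HH_{i+1}(A,k)=\Tor^A_{i+1}(k,k)\cong V_i$ induced by the
augmentation sends the class of $(r,\xi)$ to the component of $\xi$ in $\delta V$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the existence and (1) see \cite[Appendix A.5]{VdB3} or \cite[\S3]{Lof}. The complex
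$M$ is obtained by applying $R\otimes_{R^e}-$ to the cone of $\Omega^1R\to R\otimes R$,
which is a bimodule resolution of $R$. Applying $k\otimes_{R^e}-$ instead gives
$k\oplus\delta V$ with zero differential. This is (2).
\end{proof}

\subsection{Adjoining a variable}

Let $R=T(V)$ be any resolution. Choose a new letter $\tau$ of degree $-1$, and put
$W=V\oplus k\tau$ and $F=T(W)$. Since $R$ is a retract of the graded algebra $F$, we
have $R_\n\subset F_\n$. Define a derivation $D$ of $F$ by
\begin{equation}\label{eq_D}
Dr=\partial r-[\tau,r]\quad(r\in R),\qquad D\tau=-\tau^2 .
\end{equation}

\begin{lemma}\label{Lem_tau}
We have $D^2=0$, and $D=\partial$ on $R_\n$. The map
$(r,\xi)\mapsto r\,\delta\tau+\xi$ identifies $M$, up to a shift of degree, with the
subcomplex $R\,\delta W$ of $(\Omega^1_\n F,L_D)$.
\end{lemma}

\begin{proof}
For $r\in R$ we have $D^2r=[\tau^2,r]-[\tau,[\tau,r]]=0$, and
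$D^2\tau=\tau^3-\tau^3=0$. Inner derivations vanish on $F_\n$, so $D=\partial$ on
$R_\n$. For $r,q\in R$ the Leibniz rule gives
\begin{align*}
L_D(r\,\delta\tau)&=(\partial r)\,\delta\tau-[\tau,r\,\delta\tau],\\
L_D(r\,\delta q)&=L_\partial(r\,\delta q)-[\tau,r\,\delta q]-(-1)^{|r|}r\,[\delta\tau,q].
\end{align*}
In $\Omega^1_\n F$ the commutators with $\tau$ vanish, and
$r\,[\delta\tau,q]=-(-1)^{|q|}[r,q]\,\delta\tau$. What remains is \eqref{eq_cone}.
\end{proof}

\section{Derivations and symplectic tensors}\label{Sect_Der}

In this section $W$ is any finite dimensional graded vector space and $F=T(W)$. On
$W^{\otimes m}$, $m\ge1$, let $\sigma$ move the first letter to the end, with the Koszul
sign, and let $\Nm=1+\sigma+\cdots+\sigma^{m-1}$. Put $\Nm=0$ on $k$. We have
$(1-\sigma)(wr)=[w,r]$ for $w\in W$, and $[F,F]=[W,F]$. So $[F,F]$ is the image of
$1-\sigma$, and $\Nm$ is defined on $F_\n$. As $k$ has characteristic zero, the kernel
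of $1-\sigma$ is the image of $\Nm$.

\begin{definition}
A homogeneous tensor $\mu\in W\otimes W$ is \emph{symplectic} if $\sigma\mu=-\mu$ and
$\mu=\sum_i w_i\otimes w_i'$ for two homogeneous bases $(w_i)$ and $(w_i')$ of $W$.
\end{definition}

Fix a symplectic $\mu$. A derivation is freely determined by its values on the $w_i'$,
so the map
\begin{equation}\label{eq_kappa}
\kappa:\Der(F)\longrightarrow W\otimes F,\qquad
\kappa(X)=(1\otimes X)\mu=\sum_i(-1)^{|X||w_i|}w_i\otimes X(w_i')
\end{equation}
is bijective. We regard $W\otimes F$ as the part of $F$ of positive length. For
$f\in F_\n$ define a derivation $X_f$, of degree $|f|-|\mu|$, by
\[
\kappa(X_f)=\Nm f .
\]

\begin{lemma}\label{Lem_exact}
The map $X\mapsto X(\mu)$ has image $[F,F]$. Its kernel consists of the derivations
$X_f$, $f\in F_\n$.
\end{lemma}

\begin{proof}
Since $\sigma\mu=-\mu$, we have $(X\otimes1)\mu=-\sigma\kappa(X)$ in $F$. Hence
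$X(\mu)=(1-\sigma)\kappa(X)$, and $\kappa$ is bijective.
\end{proof}

\begin{lemma}\label{Lem_Lie}
Let $f,g\in F_\n$, and let $X$ be a derivation with $X(\mu)=0$. Then
\[
X_f(g)=-(-1)^{|X_f||X_g|}X_g(f),\qquad [X,X_g]=X_{X(g)}.
\]
\end{lemma}

\begin{proof}
For derivations $X,Y$ let $\langle X,Y\rangle\in F_\n$ be the class of the product of
the two factors of $(X\otimes Y)\mu$. Interchanging the factors does not change this
class, so $\sigma\mu=-\mu$ gives
$\langle X,Y\rangle=-(-1)^{|X||Y|}\langle Y,X\rangle$. Each letter of a cyclic word $g$
comes first in exactly one term of $\Nm g$. Hence $X(g)$ is obtained by applying $X$ to
the first letter of $\Nm g=(1\otimes X_g)\mu$. That is,
\begin{equation}\label{eq_pair}
X(g)=\langle X,X_g\rangle\qquad\text{for every derivation }X.
\end{equation}
This proves the first identity.

For the second, Lemma \ref{Lem_exact} and linearity allow us to assume that $X=X_f$,
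and that $f$ and $g$ have lengths $m,l\ge1$. Put $Y=X_g$. If $m=l=1$, both sides vanish,
so let $m+l>2$. Apply $X$ to the equation $lg=\n\Nm g=\n(1\otimes Y)\mu$. The Leibniz
rule gives $l\,X(g)=\langle X,Y\rangle+\n(1\otimes XY)\mu$. By \eqref{eq_pair}, and by
the same argument with $f$ and $g$ interchanged,
\[
\n(1\otimes XY)\mu=(l-1)\langle X,Y\rangle,\qquad
\n(1\otimes YX)\mu=(m-1)\langle Y,X\rangle .
\]
Therefore $\n\kappa([X,Y])=(m+l-2)\langle X,Y\rangle=(m+l-2)X(g)$. On the other hand
$[X,Y]$ kills $\mu$, so $[X,Y]=X_h$ for some $h$ of length $m+l-2$. Then
$\n\kappa([X,Y])=\n\Nm h=(m+l-2)h$, and so $h=X(g)$.
\end{proof}

\section{Resolutions of graded Calabi-Yau algebras}\label{Sect_CY}

\begin{definition}
A resolution $R=T(V)$ is \emph{symplectic of dimension $d$} if $V=U\oplus kt$, where $U$
is finite dimensional, $|t|=d-1$, and $\partial t$ is a symplectic tensor in
$U\otimes U$.
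\end{definition}

The definition imposes nothing on the restriction of $\partial$ to $U$. The case $U=0$
is allowed.

\begin{proposition}\label{Prop_normal}
A connected graded $d$-Calabi-Yau algebra $A\ne k$ has a symplectic resolution of
dimension $d$.
\end{proposition}

\begin{proof}
Let $R=T(V)$ be as in Proposition \ref{Prop_min}. We only change its generators. Since
$A$ is a perfect bimodule, $\mathrm{RHom}_{A^e}(A,P)\cong A[-d]\otimes^L_{A^e}P$. This
gives Van den Bergh's duality \cite{VdB1}
\[
\Psi:\HH^i(A,P)\stackrel{\cong}\longrightarrow\HH_{d-i}(A,P),
\]
which is natural for morphisms in the derived category of bimodules.

\emph{Step 1: the quadratic part of $\partial t$ is non-degenerate.}
For $P=k$ the duality reads $\Ext^i_A(k,k)\cong\Tor^A_{d-i}(k,k)$. These spaces are
finite dimensional, because $A$ is perfect. Hence $V$ is finite dimensional and lies in
degrees $0,\dots,d-1$. In particular $d\ge1$. The space $V_{d-1}$ is spanned by one
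element $t$, which corresponds to $c=\Psi(1)\in\Tor^A_d(k,k)$. Let $\ell$ be the weight
of $t$, and put $U=V_{<d-1}$. For degree reasons $\partial t\in T(U)$.

A class $e\in\Ext^i_A(k,k)$ is a morphism $k\to k[i]$ in the derived category of left
modules. It is also one of bimodules, if $A$ acts on the right through the
augmentation. It acts on $\Ext_A^\bullet(k,k)$ by the Yoneda product, and on the dual
space $\Tor^A_\bullet(k,k)$ by the transposed product. By naturality
$\Psi(e)=\pm\,e\cdot c$. As $\Psi$ is bijective, the pairing $(e',e)\mapsto(e'e)(c)$ is
non-degenerate. By Proposition \ref{Prop_min}(1), so is the quadratic part
$\nu\in U\otimes U$ of $\partial t$.

\emph{Step 2: we may assume $\partial t\in[R,R]$.}
The augmentation sends $1\in\HH^0(A,A)$ to $1\in\HH^0(A,k)$. By naturality, $c$ is the
image of a class $\omega\in\HH_d(A)$. The duality also gives $\HH_{d+1}(A)=0$. Since
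$S=0$ on reduced cyclic homology, the Connes sequence shows first that $\rHC_d(A)=0$,
and then that $\omega$ is in the image of $B$. So $\omega$ is the class of
$(0,\delta t')$ for some $t'\in R_{d-1}$ with $\partial t'\in[R,R]$. By Proposition
\ref{Prop_min}(2), the linear part of $t'$ is a nonzero multiple of $t$. Rescale $t'$
and keep only its component of weight $\ell$. Then $t'-t$ is a combination of words of
length $\ge2$ and weight $\ell$, and such words do not contain $t$. So we may replace
the generator $t$ by $t'$. This does not change $\nu$, because $\partial$ raises length.
Now $\nu$ is a sum of commutators of letters, so $\sigma\nu=-\nu$, and $\nu$ is
symplectic.

\emph{Step 3: we may assume $\partial t=\nu$.}
Suppose that
\[
\partial t=\nu+\eta+(\text{terms of length}>m),
\]
where $\eta$ has length $m\ge3$. Then $\eta\in[T(U),T(U)]$. By Lemma \ref{Lem_exact},
applied to $(U,\nu)$, we have $\eta=X(\nu)$ for a derivation $X$ of $T(U)$. Passing to a
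homogeneous component, we may assume that $X$ preserves degree and weight and maps $U$
to $U^{\otimes(m-1)}$. Words of a given weight have bounded length, so
$u\mapsto u+X(u)$, $t\mapsto t$ defines an automorphism $\phi$ of the graded algebra
$R$. We have $\phi(\nu)=\nu+\eta$ modulo terms of length $>m$. Hence, in the generators
$\phi(U)$ and $t$, the element $\partial t$ is a symplectic tensor plus terms of length
$>m$. Repeat this step. The process ends, because $\partial t$ has weight $\ell$ and so
has no terms of length $>\ell$.
\end{proof}

\section{Proof of the main theorems}\label{Sect_Proof}

\subsection{Proof of Theorem \ref{main1}}\label{Subsect_proof}

For $A=k$ all operations are zero. Otherwise let $R=T(U\oplus kt)$ be a symplectic
resolution of dimension $d$, given by Proposition \ref{Prop_normal}. This subsection
uses nothing else about $A$. Form $F=T(W)$ and $D$ as in \eqref{eq_D}. The element
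\[
\mu=Dt=\partial t-[\tau,t]
\]
is a symplectic tensor of degree $d-2$ on $W=U\oplus kt\oplus k\tau$, and
$D(\mu)=D^2t=0$. So Lemma \ref{Lem_Lie} applies to $X=D$ as well as to $X=X_f$.

Let $f,g\in R_\n$. Since $\Nm f\in W\otimes R$, formula \eqref{eq_kappa} shows that
$X_f(W)\subset R$. Hence
\[
\{f,g\}=X_f(g)
\]
lies in $R_\n$. This operation has degree $2-d$. By Lemma \ref{Lem_Lie} it is graded
antisymmetric and, as $Df=\partial f$ in $R_\n$,
\begin{equation}\label{eq_key}
X_{\{f,g\}}=[X_f,X_g],\qquad X_{\partial f}=[D,X_f].
\end{equation}
These identities have the form \eqref{eq_module}. So every complex on which $D$ and the
$X_f$ act, compatibly with commutators and with $D$ acting as the differential, is a DG
Lie module. We use two such complexes.

(1) The first is $R_\n$ itself. Thus $\{-,-\}$ is a DG Lie bracket. Restricting the
second identity of \eqref{eq_key} to $R$, where $D=\partial-\ad_\tau$, gives
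\begin{equation}\label{eq_inner}
X_{\partial f}|_R=[\partial,X_f|_R]+(-1)^{|X_f|}\ad_{X_f(\tau)}.
\end{equation}
The last term has image in $[R,R]$. So $f\mapsto X_f|_R$ is a morphism of DG Lie
algebras $R_\n\to\Der(R)_\n$, and it induces the adjoint action. This is the derived
Poisson structure. It makes $\Hm_\bullet(R_\n)$ a graded Lie algebra. The bracket
extends to $\HC_\bullet(A)=\Hm_\bullet(R_\n)\oplus Z$ with $Z$ central.

(2) The second is $M=R\,\delta W$. Its differential is $L_D$ by Lemma \ref{Lem_tau}, and
it is stable under $L_{X_f}$ because $X_f(W)\subset R$. So $f\mapsto L_{X_f}$ makes $M$
a DG Lie module over $R_\n$. Therefore $\HH_\bullet(A)=\Hm_\bullet(M)$ is a Lie module
of degree $2-d$ over $\HC_\bullet(A)$, with $Z$ acting by zero. \qed

\subsection{Proof of Theorem \ref{main2}}

Let $X=X_f$ with $f\in R_\n$. We use the chain maps of Proposition \ref{Prop_X}(2). The
map $I$ takes the coefficient of $\delta\tau$ modulo commutators. Since
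$X(W)\subset R$, the operator $L_X$ preserves $\Omega^1_\n R$, and
$L_X(r\,\delta\tau)=X(r)\,\delta\tau$ modulo $\Omega^1_\n R$. Hence $IL_X=XI$.

From $L_X\delta=\delta X$ we get $BX=(-1)^{|X|}L_XB$ on $R_\n$. On $Z$ both $B$ and the
action vanish.

Finally, by Proposition \ref{Prop_X}(3), the map $S$ kills $\Hm_\bullet(R_\n)$, which
contains all brackets. Its image lies in $\HC_\bullet(k)$, which is central because
$X(1)=0$. So $S\{\alpha,\beta\}=0=\{\alpha,S\beta\}$ for all
$\alpha,\beta\in\HC_\bullet(A)$. \qed

\subsection{Relations to the double bracket and the Gerstenhaber bracket}
\label{Subsect_compare}

The proofs above do not depend on this subsection. The identifications made here hold
up to the sign conventions for suspension and transposition.

In \cite{CEEY} the resolution $R$ is the cobar construction of the coalgebra dual to a
finite dimensional unital cyclic $A_\infty$ algebra $(A^!,m_j,\langle-,-\rangle)$. Our
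$(F,D)$ is the cobar construction of its co-augmentation, on which the double bracket of
\cite{CEEY} is defined. Let $t$ be the generator given by the functional
$\langle-,1\rangle$. By cyclicity and unitality,
\[
\langle m_j(e_1,\dots,e_j),1\rangle=\pm\langle m_j(1,e_1,\dots,e_{j-1}),e_j\rangle=0
\qquad(j\ne2).
\]
So $Dt$ is the tensor of the pairing, and this resolution is already symplectic. By
\eqref{eq_kappa}, $X_f(w)$ is the sum over the letters of $f$ of the following terms:
pair the letter with $w$, and read the remaining letters in cyclic order. This is the
bracket $\{f,w\}$ associated with the double bracket of \cite[Lemma 4.4]{CEEY}. The
action on one-forms computed in \cite[Lemma 5.5]{CEEY} is $L_{X_f}$. Thus our operations
are the restrictions of theirs to the normalized subcomplexes $R_\n\subset F_\n$ and
$M\subset\Omega^1_\n F$.

The same computation shows that the cobar construction of the Chevalley-Eilenberg
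coalgebra of a finite dimensional unimodular Lie algebra $\mathfrak g\neq0$ is a
symplectic resolution of its enveloping algebra. So \S\ref{Subsect_proof} proves the
conclusions of Theorem \ref{main1} for this algebra too.

Lastly, $\Der(F)$ is the Hochschild cochain complex of $A^!$, and the commutator is the
Gerstenhaber bracket \cite{St2}. In these terms $\Nm$ is the Connes operator and
$\kappa^{-1}$ is the duality map $\Phi$ of \cite{CEEY}. So the first identity in
\eqref{eq_key} is \cite[Theorem 1.4]{CEEY}.

\section{Example: the polynomial algebra in two variables}\label{Sect_Ex}

The algebra $A=k[x,y]$ has the symplectic resolution $R=k\langle x,y,t\rangle$ with
$\partial t=xy-yx$. Here $d=2$ and $\mu=xy-yx-\tau t-t\tau$. For a cyclic word $f$ in
$x$ and $y$, formula \eqref{eq_kappa} says that $X_f(y)$ and $-X_f(x)$ are the cyclic
derivatives of $f$ with respect to $x$ and $y$. So on $\HC_0(A)=k[x,y]$ we recover the
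Poisson bracket with $\{x,y\}=1$.

Now take $f=tx$, which is a cycle in $R_\n$. Then $\Nm f=tx+xt$, and
\[
X_f(y)=t,\qquad X_f(\tau)=x,\qquad X_f(x)=X_f(t)=0 .
\]
The action of $f$ sends $1\in\HH_0(A)$, which is represented by $\delta\tau$, to
$\delta x\in\HH_1(A)$. Also $\{f,y\}=t$, which is nonzero in $\HC_1(A)$.

This shows that the inner derivation in \eqref{eq_inner} cannot be removed. A degree one
derivation that commutes with $\partial$ sends $y$ to a cycle of degree one in $R$,
hence to a boundary. So it cannot induce $\{f,-\}$. Compatibility with the differential
is exact on $F$, by \eqref{eq_key}. On the resolution itself, here as in
\cite[Definition 7.1]{CEEY}, it has to be understood in $\Der(R)_\n$, as in the original
Definition \ref{Def_Poisson}.

\end{document}
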